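\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\syl}{Syl}
\DeclareMathOperator{\End}{End}
\newcommand{\sym}{\mathfrak S}

\begin{document}

\title[Twisted group algebras with one simple module]{Fong reductions for twisted group algebras with one simple module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite group is solvable if one of its twisted group algebras in characteristic $5$ has only one simple module. This is the case missing from a theorem of Navarro, Sp\"ath and Tiep, so the modular Howlett--Isaacs theorem holds in every characteristic. We deduce Humphreys' conjecture on characters of equal degree when the number of characters is a prime power, and we show that the conjecture is false in general.
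\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite, $p$ is a prime and $k$ is an algebraically closed field of characteristic $p$. Let $Z\unlhd G$, let $\lambda\in\irr(Z)$ be $G$-stable, and write $\irr(G|\lambda)$ for the set of irreducible characters of $G$ over $\lambda$. Recall that $\lambda$ is fully ramified in $G$ if this set has one element. Equivalently, the twisted group algebra of $G/Z$ over $\mathbb C$ attached to $\lambda$ is a matrix algebra. Confirming a conjecture of Iwahori and Matsumoto \cite{im}, Howlett and Isaacs \cite{hi} proved that $G/Z$ is then solvable. We are concerned with two proposed extensions of their theorem. The first replaces $\mathbb C$ by $k$.

\begin{problem}\label{problem}
Let $\alpha\in H^2(G,k^\times)$, and suppose that $k_\alpha G$ has only one simple module up to isomorphism. Must $G$ be solvable?
\end{problem}

Navarro, Sp\"ath and Tiep \cite{nst} proved that the answer is yes for every prime $p\neq5$. To our knowledge, the case $p=5$ has remained open since. The second extension allows several characters, see \cite{higgs} and \cite{problems}.

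\begin{conj}[Humphreys]\label{humphreys}
Let $Z\unlhd G$ and let $\lambda\in\irr(Z)$ be $G$-stable. If all characters in $\irr(G|\lambda)$ have the same degree, then $G/Z$ is solvable.
\end{conj}

This is known when there are two characters, by Higgs \cite{higgs}, and when the characters are permuted transitively by a group of automorphisms, by Navarro and Rizo \cite{nr}.

Our main result settles Problem \ref{problem}. What is new in it is the case $p=5$; for the other primes we quote \cite{nst}. The proof uses the classification of finite simple groups.

\begin{theorem}\label{a}
Let $p$ be any prime, $G$ a finite group and $\alpha\in H^2(G,k^\times)$. If $k_\alpha G$ has only one simple module up to isomorphism, then $G$ is solvable.
\end{theorem}

In characteristic zero, this says that one prime may be ignored in the theorem of Howlett and Isaacs. It also gives a case of Conjecture \ref{humphreys}.

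\begin{cor}\label{b}
Let $Z\unlhd G$ and let $\lambda\in\irr(Z)$ be $G$-stable. Then $G/Z$ is solvable in each of the following cases.

$(a)$ There is a prime $p$ such that $\lambda$ is fully ramified in $R$ whenever $R/Z\in\syl_s(G/Z)$ and $s\neq p$.

$(b)$ All characters in $\irr(G|\lambda)$ have the same degree, and their number is a prime power.
\end{cor}

Blocks with one simple module were studied in \cite{mns} and, more recently, in \cite{jzz}, which deals in particular with abelian defect groups. Theorem \ref{a} has the following consequence for arbitrary defect groups. Here $I_G(c)$ denotes the stabiliser of $c$ in $G$.

\begin{cor}\label{c}
Let $N\unlhd G$ and let $c$ be a nilpotent block of $kN$. Suppose that only one block $b$ of $kG$ covers $c$, and that $b$ has only one simple module. Then $I_G(c)/N$ is solvable, and $kGb$ is Morita equivalent to a block algebra of a solvable group.
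\end{cor}

Finally, the condition on the number of characters in Corollary \ref{b}$(b)$ cannot be dropped. The example showing this is elementary, but we have not seen it in the literature.

\begin{theorem}\label{d}
For every finite group $X$ there are a finite group $G$, a central subgroup $Z$ and $\lambda\in\irr(Z)$ such that $X$ is a quotient of $G/Z$ and every character in $\irr(G|\lambda)$ has degree $|X|$. In particular, Conjecture \ref{humphreys} is false.
\end{theorem}

Our approach resembles Serwene's treatment of the two Fong reductions \cite{fong} in \cite{serwene}. There the reductions are carried out for a group together with an overgroup, and the group that answers the question is obtained as a central extension of a quotient. We use the two reductions, in their form for simple modules, to arrive at a group whose socle is a power of $A_6$. We then enlarge this group and only afterwards divide out the socle. The resulting central extension contains elements that were not visible before, and they give a contradiction.

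In Section \ref{two} we collect what we need on twisted group algebras and simple groups. Section \ref{three} contains the reduction to $A_6$. In Section \ref{four} we prove Theorem \ref{a}, and in Section \ref{five} we prove the remaining results.

\section{Notation and Terminology}\label{two}

\subsection{Twisted group algebras}\label{twisted}
For an integer $m$ and a prime $s$, we write $m_s$ for the $s$-part of $m$. We write $M(G)$ for the Schur multiplier of $G$, so that $H^2(G,k^\times)$ is isomorphic to the $p'$-part of $M(G)$. For $\alpha\in H^2(G,k^\times)$, the algebra $k_\alpha G$ has a standard basis $\{u_g\mid g\in G\}$, and $\ell(k_\alpha G)$ is its number of simple modules up to isomorphism. Restrictions of $\alpha$ to subgroups are again called $\alpha$.

There is a central extension $1\to Z\to\widehat G\to G\to1$, with $Z$ a cyclic $p'$-group, and a faithful character $\lambda\colon Z\to k^\times$ such that
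\[
k_\alpha G\cong k\widehat Ge_\lambda .
\]
Here $e_\lambda$ is the idempotent of $kZ$ belonging to $\lambda$. Thus $k_\alpha G$ is a product of block algebras. In particular, its Cartan determinant is a power of $p$, and its projective modules have dimension divisible by $|G|_p$. It is semisimple if $G$ is a $p'$-group, and $\ell(k_\alpha G)=1$ if $G$ is a $p$-group.

Parts $(b)$ and $(c)$ of the next theorem are the versions for simple modules of the First and the Second Fong Reduction.

\begin{theorem}[Clifford; see {\cite[Chapter 8]{navarro}}]\label{clifford}
Let $N\unlhd G$, let $U$ be a simple $k_\alpha N$-module and let $I=I_G(U)$ be the stabiliser of its isomorphism class.

$(a)$ Each simple $k_\alpha G$-module lies over exactly one $G$-orbit of simple $k_\alpha N$-modules, and each orbit occurs.

$(b)$ Induction is a bijection from the simple $k_\alpha I$-modules over $U$ to the simple $k_\alpha G$-modules over $U$.

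$(c)$ There is $\beta\in H^2(I/N,k^\times)$ such that, whenever $N\leq H\leq I$, the simple $k_\alpha H$-modules over $U$ are in bijection with the simple $k_\beta(H/N)$-modules.
\end{theorem}

We mostly use it in the following form.

\begin{cor}\label{descent}
In the notation of Theorem \ref{clifford}, let $N\leq H\leq G$ with $\ell(k_\alpha H)=1$. Then $H$ is transitive on the simple $k_\alpha N$-modules, and $\ell(k_\beta((H\cap I)/N))=1$.
\end{cor}

\begin{theorem}[{\cite[Corollary 8.20]{navarro}}]\label{gallagher}
Let $N\unlhd H$, and let $V$ be a $kH$-module whose restriction to $N$ is simple. As $W$ runs over the simple $k(H/N)$-modules, the $kH$-modules $V\otimes W$ are simple and pairwise non-isomorphic.
\end{theorem}

\subsection{Finite simple groups}
The orders, multipliers and outer automorphism groups used below are listed in \cite{atlas}.

\begin{theorem}[Guralnick \cite{guralnick}]\label{guralnick}
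Let $H$ be a proper subgroup of prime power index in a non-abelian simple group $S$. Then one of the following holds.

$(a)$ $S=A_n$ and $H\cong A_{n-1}$.

$(b)$ $S=L_n(q)$ and $H$ is the stabiliser of a point or a hyperplane.

$(c)$ $(S,H)$ is $(L_2(11),A_5)$, $(M_{11},M_{10})$, $(M_{23},M_{22})$ or $(U_4(2),2^4{:}A_5)$.
\end{theorem}

\begin{defi}
A prime $s$ is \textbf{admissible} for a non-abelian simple group $S$ if $s\nmid|M(S)|$ and $|S|_s>|\out(S)|_s$.
\end{defi}

\begin{lemma}\label{primes}
Let $S$ be a non-abelian simple group.

$(a)$ If $S\not\cong A_6$, then some prime $s\neq5$ is admissible for $S$.

$(b)$ Suppose that $S$ has a solvable subgroup whose index is a power of a prime other than $5$. Then there is an admissible prime $s\neq5$ such that $S$ has no proper subgroup of $s$-power index.
\end{lemma}

\begin{proof}
$(a)$ For $A_n$ with $n\neq6,7$, and for $U_4(2)$, take $s=3$. Next let $S$ be $A_7$, a sporadic group, the Tits group, or one of the remaining groups with an exceptional multiplier:
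\begin{gather*}
L_3(2),\ L_3(4),\ U_4(3),\ U_6(2),\ Sp_6(2),\ Sz(8),\\
\Omega_7(3),\ \Omega_8^+(2),\ G_2(3),\ G_2(4),\ F_4(2),\ {}^2E_6(2).
\end{gather*}
Then $|M(S)||\out(S)|$ involves only the primes $2$ and $3$. Also $|S|$ has a prime divisor $s\geq7$, which is therefore admissible.

In all other cases $S$ is of Lie type over a field of order $q=r^f$, with $r$ prime, and
\[
|M(S)|=d,\qquad |\out(S)|=dfg .
\]
Here $g$ divides $6$, every prime divisor of $d$ divides $q^2-1$, and $g=1$ if $S=L_2(q)$. For $S=L_2(q)$ we have $|\out(S)|_r\leq f<q=|S|_r$. For the other groups we have $|\out(S)|_r\leq rf<q^2\leq|S|_r$. So $r$ is admissible, and we may assume that $r=5$.

Put $e=2$ if $S=L_2(q)$. Otherwise the order formula provides $e\in\{3,4,6\}$ such that the cyclotomic value $\Phi_e(q)$ divides $d|S|$. By Zsigmondy's theorem \cite{zsigmondy}, there is a prime $s$ modulo which $5$ has order $ef$. Then $s$ divides $\Phi_e(q)$ and $s\equiv1\pmod{ef}$, so $s$ is odd and $s\nmid f$. If $S=L_2(q)$, then $dg=2$. Otherwise $s\nmid q^2-1$, while $6$ divides $q^2-1$. In both cases $s\nmid dfg$ and $s$ divides $|S|$, so $s$ is admissible.

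$(b)$ The only prime power index of a proper subgroup of $A_5$ is $5$. So Theorem \ref{guralnick} leaves $L_2(7)$, $L_3(3)$, and the groups $L_2(q)$ with $q\geq8$ and $q+1$ a prime power. For the first two groups the prime power indices are $7,8$ and $13$ respectively, and we take $s=3$.

In the last case $q\neq9,11$, and $q+1$ is the only prime power index. Moreover $q$ is not a power of $5$, since $5^f+1\equiv2\pmod4$. Take $s$ to be the prime dividing $q$, which is admissible by the proof of $(a)$.
\end{proof}

\section{Reduction Theorems for twisted group algebras}\label{three}

The arguments in this section are of the kind used in \cite{hi} and \cite{nst}, and we claim no novelty for them. We give full proofs because we need them for $p=5$. The first lemma is the modular form of a result of DeMeyer and Janusz \cite{dj}.

\begin{lemma}\label{sylow}
We have $\ell(k_\alpha G)=1$ if and only if $k_\alpha R$ is a simple algebra for every prime $s\neq p$ and every $R\in\syl_s(G)$.
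\end{lemma}

\begin{proof}
Suppose that $k_\alpha G$ has only one simple module, of dimension $d$. Its projective cover has dimension $cd$, where the Cartan invariant $c$ is a power of $p$, and $|G|=cd^2$. Let $V$ be a simple $k_\alpha R$-module. It is projective, so the module induced from it is projective too. Hence $d$ divides $|G:R|\dim V$. This gives $(\dim V)^2\geq d_s^2=|R|$, and so $k_\alpha R\cong\End_k(V)$.

Conversely, suppose that all the algebras $k_\alpha R$ are simple. Then every $k_\alpha G$-module has dimension divisible by $d=|G|_{p'}^{1/2}$, and every projective one has dimension divisible by $d|G|_p$. Let $P_V$ be the projective cover of the simple module $V$. Each term of the sum $|G|=\sum_V\dim V\dim P_V$ is at least $|G|$, so there is only one term.
\end{proof}

\begin{lemma}\label{index}
Let $H\leq G$ have $s$-power index, and let $K/L$ be a composition factor of $G$. Then $(H\cap K)/(H\cap L)$ is isomorphic to a subgroup of $s$-power index in $K/L$. If $K/L$ has no proper subgroup of $s$-power index, then it is isomorphic to a composition factor of $H$.
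\end{lemma}

\begin{proof}
If $K\unlhd G$, then $|K:H\cap K|=|HK:H|$ divides $|G:H|$. By induction, $|K:H\cap K|$ divides $|G:H|$ for every subnormal subgroup $K$. So $(H\cap K)L/L$ has $s$-power index in $K/L$. The last claim follows, as $H\cap K$ is subnormal in $H$.
\end{proof}

The next proposition works with one prime at a time.

\begin{prop}\label{oneprime}
Let $s\neq p$ be admissible for the non-abelian simple group $S$. Let $R\in\syl_s(G)$, and suppose that $k_\alpha R$ is a simple algebra.

$(a)$ There is no normal subgroup $N\cong S^n$ of $G$ with $n\geq1$ and $C_G(N)=1$.

$(b)$ If $S$ has no proper subgroup of $s$-power index, then $S$ is not a composition factor of $G$.
\end{prop}

\begin{proof}
$(a)$ Suppose that $N$ exists, and put $Q=R\cap N$. The group $M(N)\cong M(S)^n$ has order prime to $s$, so $\alpha$ restricts trivially to $Q$. Inducing a one-dimensional $k_\alpha Q$-module to $R$ gives $|R:Q|\geq|R|^{1/2}$, that is, $|R:Q|\geq|Q|$. On the other hand, $G/N$ embeds in $\out(S)\wr\sym_n$ and $(n!)_s<s^n$. Hence
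\[
|R:Q|<\bigl(s\,|\out(S)|_s\bigr)^n\leq|S|_s^n=|Q|,
\]
a contradiction.

$(b)$ Take a counterexample with $|G|$ minimal. Replacing $\alpha$ by its $s$-part does not change its restriction to $R$, so we assume that $\alpha$ has $s$-power order. Let $N$ be a minimal normal subgroup of $G$. We claim that $S$ is not a composition factor of $G/N$. Suppose that it is. There are three cases.

First let $N$ be an $s'$-group. The class $\alpha$ comes from $H^2(G,\mu)$ for a finite $s$-subgroup $\mu$ of $k^\times$. Since $H^i(N,\mu)=0$ for $i>0$, it is inflated from $G/N$. As $RN/N\cong R$, the group $G/N$ is a smaller counterexample.

Next let $N$ be non-abelian of order divisible by $s$. Then $H=N_G(R\cap N)$ is a proper subgroup containing $R$, and $G=HN$ by the Frattini argument. So $H$ is a smaller counterexample.

Finally let $N$ be an $s$-group, so that $N\leq R$. Choose a simple $k_\alpha N$-module $U$, and let $I$ and $\beta$ be as in Theorem \ref{clifford}. By Corollary \ref{descent} with $H=R$, we have $G=RI$, and the semisimple algebra $k_\beta((R\cap I)/N)$ is simple. From $G=RI$ we see that $|G:I|$ is a power of $s$ and that $R\cap I\in\syl_s(I)$. By Lemma \ref{index}, $S$ is a composition factor of $I$, and hence of $I/N$. So $(I/N,\beta)$ is a smaller counterexample. This proves the claim.

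It follows that every minimal normal subgroup $N$ of $G$ is a power of $S$. A second one would embed as a normal subgroup of $G/N$, contrary to the claim. So $N$ is unique and $C_G(N)=1$, which contradicts $(a)$.
\end{proof}

\begin{theorem}\label{reduction}
Let $p=5$. Suppose that $G$ is non-solvable, that $\ell(k_\alpha G)=1$, and that $|G|$ is minimal subject to this. Then $G$ has a normal subgroup $N\cong A_6^n$ with $C_G(N)=1$.
\end{theorem}

\begin{proof}
By Lemma \ref{sylow}, $k_\alpha R$ is simple for all Sylow $s$-subgroups $R$ with $s\neq5$. By Corollary \ref{descent} and minimality,
\begin{equation}\label{minimal}
I_G(U)/K\text{ is solvable whenever }1\neq K\unlhd G\text{ and }U\text{ is a simple }k_\alpha K\text{-module.}
\end{equation}
Let $N$ be a minimal normal subgroup of $G$.

Suppose that $N$ is an $r$-group for a prime $r$, and let $U$ be a simple $k_\alpha N$-module. By \eqref{minimal}, $I_G(U)$ is solvable. In particular $I_G(U)\neq G$, so $r\neq5$. Thus $k_\alpha N$ is semisimple and its simple modules are conjugate. Their number $|G:I_G(U)|=|N|/(\dim U)^2$ is therefore a power of $r$. By Lemma \ref{index}, any non-abelian composition factor of $G$ has a solvable subgroup of $r$-power index. Now Lemma \ref{primes}$(b)$ and Proposition \ref{oneprime}$(b)$ give a contradiction.

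So $N\cong S^n$ with $S$ non-abelian simple. Put $C=C_G(N)$. For $y\in C$, the map $x\mapsto u_xu_yu_x^{-1}u_y^{-1}$ is a homomorphism from $N$ to $k^\times$. It is trivial because $N$ is perfect. Hence $N$ fixes every simple $k_\alpha C$-module. Since $NC/C\cong N$ is not solvable, \eqref{minimal} forces $C=1$. By Lemma \ref{primes}$(a)$ and Proposition \ref{oneprime}$(a)$, we have $S\cong A_6$.
\end{proof}

\section{Extension of the Theorem of Navarro, Sp\"ath and Tiep}\label{four}

In this section $p=5$.

\subsection{Background}
The multiplier of $A_6$ is cyclic of order $6$. For each covering group, the simple modules with a given faithful central character have the following dimensions, see \cite{modatlas}.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
A_6&2.A_6&3.A_6&6.A_6\\ \hline
1,5,5,8,10&4,4,10,10&3,6,15&6,6
\end{array}
\end{equation}
Let $T=6.A_6$, and let $z$ be its central involution. Every automorphism of $A_6$ lifts uniquely to $T$. The group $\aut_0(T)$ of automorphisms which are trivial on $Z(T)$ is $M_{10}$, and the other automorphisms invert $Z(T)$, see \cite{atlas}. Thus $\inn(T)$ has index $2$ in $\aut_0(T)$.

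The next lemma expresses the known fact that the double cover of $A_6$ does not extend to $M_{10}$.

\begin{lemma}\label{theta}
There are a group $E=T\rtimes\langle t\rangle$, with $t$ of order $4$, and an element $\theta\in t^2T$ with the following properties.

$(a)$ The group $E$ induces $\aut_0(T)$ on $T$, and $t$ induces an outer automorphism.

$(b)$ The element $\theta$ centralises $T$, and $t\theta t^{-1}=z\theta$.

$(c)$ The element $t$ interchanges the two simple $kT$-modules with a given faithful central character.
\end{lemma}

\begin{proof}
A Sylow $2$-subgroup of $M_{10}$ is semidihedral of order $16$ and meets $A_6$ in a dihedral group of order $8$. Its quaternion subgroup of order $8$ is generated by elements $b\in A_6$ and $\tau\notin A_6$ of order $4$ with
\[
\tau^2=b^2,\qquad \tau b\tau^{-1}=b^{-1}.
\]
Let $t$ act on $T$ as the lift of $\tau$. Then $(a)$ holds.

Let $\hat b\in T$ be a $2$-element lifting $b$. As $2.A_6\cong SL_2(9)$ has only one involution, $\hat b^4=z$. The $2$-elements lifting $b^{-1}$ are $\hat b^{-1}$ and $z\hat b^{-1}$, so
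\[
t\hat b^2t^{-1}=\hat b^{-2}=z\hat b^2 .
\]
Both $t^2$ and $\hat b^2$ induce on $T$ the lift of conjugation by $b^2$. Hence $\theta=t^2\hat b^{-2}$ satisfies $(b)$.

If $t$ fixed one of the modules in $(c)$, then that module would extend to $E$, since $E/T$ is cyclic. By Schur's lemma $\theta$ would act on it as a scalar. This contradicts $(b)$, because $z$ acts as $-1$.
\end{proof}

We also need a simple observation on bimodules.

\begin{lemma}\label{trace}
Let $B$ be a finite-dimensional $k$-algebra with only one simple module, and let $X$ be a non-zero finite-dimensional $B$-bimodule. Then there is a non-zero linear map $f\colon X\to k$ with $f(ax)=f(xa)$ for all $a\in B$ and $x\in X$.
\end{lemma}

\begin{proof}
If $W$ is the simple $B$-module, then $\End_k(W)$ is the only simple $B$-bimodule. Compose a surjection $X\to\End_k(W)$ with the trace.
\end{proof}

\subsection{Extension of the Theorem}
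We fix some notation for wreath products. Elements of $E\wr\sym_n$ are written as $(w_1,\dots,w_n)\sigma$. For $w\in E$, we denote by $w_{(j)}$ the element with $w$ in position $j$ and $1$ elsewhere, so that $\sigma w_{(j)}\sigma^{-1}=w_{(\sigma(j))}$.

\begin{prop}\label{asix}
Suppose that $G$ has a normal subgroup $N\cong A_6^n$ with $n\geq1$ and $C_G(N)=1$. Then $\ell(k_\alpha G)\geq2$ for every $\alpha\in H^2(G,k^\times)$.
\end{prop}

\begin{proof}
Suppose that $\ell(k_\alpha G)=1$. Write $k_\alpha G=k\widehat Ge_\lambda$ as in Subsection \ref{twisted}.

\smallskip
\textit{Step 1: the components.}
Let $T_1,\dots,T_n$ be the derived subgroups of the preimages in $\widehat G$ of the simple factors of $N$. They are covering groups of $A_6$, they commute pairwise, and $Z(T_j)=T_j\cap Z$. Put $L=T_1\cdots T_n$. The simple $k_\alpha N$-modules are the tensor products $U_1\otimes\dots\otimes U_n$, where $U_j$ is a simple $kT_j$-module on which $Z(T_j)$ acts by $\lambda$.

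By Corollary \ref{descent} these modules are conjugate under $\widehat G$, so they all have the same dimension. Since $\lambda$ is faithful, \eqref{table} shows that $T_j\cong T$ for all $j$. Each $Z(T_j)$ is then the subgroup of order $6$ of $Z$. Identify $Z(T)$ with this subgroup, so that $\lambda(z)=-1$. As $\aut(T)$ inverts $Z(T)$, we can choose isomorphisms $\iota_j\colon T\to T_j$ which are the identity on $Z(T)$. Let
\[
\iota\colon T^n\to L,\qquad (x_1,\dots,x_n)\mapsto\iota_1(x_1)\cdots\iota_n(x_n).
\]
Conjugation permutes the $T_j$ and is trivial on $Z$. So it defines a homomorphism $\pi\colon\widehat G\to\aut_0(T)\wr\sym_n$ with $g\,\iota(x)g^{-1}=\iota(\pi(g)(x))$ for all $x\in T^n$.

Let $U^+$ and $U^-$ be the two simple $kT$-modules over $\lambda$. Put $U=U^+\otimes\dots\otimes U^+$ and $I=I_{\widehat G}(U)$. By Lemma \ref{theta}$(c)$,
\begin{equation}\label{inertia}
I=\pi^{-1}(\inn(T)\wr\sym_n).
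\end{equation}
Some $g_1\in\widehat G$ takes $U$ to $U^-\otimes U^+\otimes\dots\otimes U^+$. This means that
\begin{equation}\label{neighbour}
\pi(g_1)=(a_1,\dots,a_n)\sigma_1,\quad\text{where $a_1$ is outer and $a_2,\dots,a_n$ are inner.}
\end{equation}

\smallskip
\textit{Step 2: enlarging the group.}
Let $\kappa\colon E\wr\sym_n\to\aut_0(T)\wr\sym_n$ be the conjugation action on $T^n$. Define
\[
\Gamma=\{(g,w)\in\widehat G\times(E\wr\sym_n)\mid\pi(g)=\kappa(w)\},\qquad
\Delta=\{(\iota(x),x)\mid x\in T^n\}.
\]
Then $\Delta$ is a normal subgroup of $\Gamma$. Put $Y=\Gamma/\Delta$. The map $c\mapsto(c,1)\Delta$ embeds $Z$ as a central subgroup of $Y$, and we identify $Z$ with its image. For $x\in Z(T)^n$ we have
\begin{equation}\label{centre}
(1,x)\Delta=\iota(x)^{-1}\in Z .
\end{equation}
The second projection induces a homomorphism
\[
\phi\colon Y\to(E/T)\wr\sym_n=\langle t\rangle\wr\sym_n .
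\]
Set
\[
Y_0=\phi^{-1}(\sym_n),\qquad
Y_1=\phi^{-1}\bigl(\{t_{(i)}\sigma\mid1\leq i\leq n,\ \sigma\in\sym_n\}\bigr).
\]
Then $Y_0$ is a subgroup containing $Z$, and $Y_0Y_1Y_0=Y_1$. By \eqref{neighbour}, there is $w\in(Tt\times T^{n-1})\sigma_1$ with $\kappa(w)=\pi(g_1)$. So $Y_1$ is not empty. Writing $kY_1$ for the span of $Y_1$ in $kY$, we conclude that $X=kY_1e_\lambda$ is a non-zero bimodule for the algebra $B=kY_0e_\lambda$.

\smallskip
\textit{Step 3: the algebra $B$ has only one simple module.}
The preimage of $Y_0$ in $\Gamma$ is
\[
\Gamma_0=\{(g,w)\in\Gamma\mid w\in T\wr\sym_n\}.
\]
By \eqref{inertia}, the first projection maps $\Gamma_0$ onto $I$, and its kernel is $1\times Z(T)^n$. The group $T\wr\sym_n$ acts on $U^+\otimes\dots\otimes U^+$, with $\sym_n$ permuting the factors. Through the second projection this gives a $k\Gamma_0$-module $V$ whose restriction to $\Delta$ is simple.

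Let $W$ be a simple $B$-module, inflated to $\Gamma_0$. By Theorem \ref{gallagher}, $V\otimes W$ is simple and determines $W$ up to isomorphism. For $x\in Z(T)^n$, the element $(1,x)$ acts on $V$ as $\lambda(\iota(x))$. By \eqref{centre}, it acts on $W$ as $\lambda(\iota(x))^{-1}$. So $V\otimes W$ is a simple $kI$-module. The group $Z$ acts on it by $\lambda$, and it lies over $U$ because $\Delta$ projects onto $L$. By Theorem \ref{clifford}$(b)$ and our assumption, there is only one such $kI$-module. Hence $W$ is unique.

\smallskip
\textit{Step 4: for each $x\in Y_1$ there is $y\in Y_0$ with $yxy^{-1}=zx$.}
Since $\theta$ centralises $T$, the pair $(1,\theta_{(j)})$ lies in $\Gamma$. Let $\theta_j$ be its image in $Y$. The elements $\theta_j$ commute pairwise, and $\phi(\theta_j)=t_{(j)}^2$.

Write $\phi(x)=t_{(i)}\sigma$. Elements of $T$ centralise $\theta$, and elements of $Tt$ conjugate $\theta$ to $z\theta$. Using \eqref{centre}, we get
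\[
x\theta_jx^{-1}=
\begin{cases}
z\,\theta_{\sigma(j)}&\text{if }\sigma(j)=i,\\
\theta_{\sigma(j)}&\text{otherwise.}
\end{cases}
\]
Let $J$ be the orbit of $\langle\sigma\rangle$ containing $i$. Put $m=|J|$ and $\theta_J=\prod_{j\in J}\theta_j$. Exactly one $j\in J$ satisfies $\sigma(j)=i$, so
\[
x\theta_Jx^{-1}=z\theta_J .
\]
On the other hand, $\phi(x)^m=\bigl(\prod_{j\in J}t_{(j)}\bigr)\sigma^m$, and $\sigma^m$ fixes $J$ pointwise. Therefore
\[
\phi(x^{2m})=\Bigl(\prod_{j\in J}t_{(j)}^2\Bigr)\sigma^{2m}=\phi(\theta_J)\,\sigma^{2m}.
\]
Thus $y=\theta_J^{-1}x^{2m}$ lies in $Y_0$. Since $x$ commutes with $x^{2m}$, we have $xyx^{-1}=zy$. Equivalently, $yxy^{-1}=zx$.

\smallskip
\textit{Step 5: conclusion.}
By Steps 2 and 3, Lemma \ref{trace} provides a non-zero linear map $f\colon X\to k$ which is invariant under conjugation by $Y_0$. For $x\in Y_1$ and $y$ as in Step 4,
\[
f(xe_\lambda)=f(yxy^{-1}e_\lambda)=f(zxe_\lambda)=-f(xe_\lambda).
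\]
As $p\neq2$ and the elements $xe_\lambda$ span $X$, we get $f=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{a}]
For $p\neq5$, the statement is the main theorem of \cite{nst}. For $p=5$, a counterexample of minimal order has the form described in Theorem \ref{reduction}, and Proposition \ref{asix} shows that there is none.
\end{proof}

\subsection{Remark}
We compare the prime $5$ with the other primes. The only admissible prime for $A_6$ is $5$, so Proposition \ref{oneprime} says nothing about $A_6$ when $p=5$. Nor can $A_6$ be excluded by looking at one component. By Lemma \ref{theta}$(c)$, the simple modules of $6.A_6$ over a faithful central character do form a single orbit under automorphisms. In particular, the theorem of \cite{nr} has no analogue in characteristic $5$.

What has to be excluded is a group that permutes the components and is transitive on the $2^n$ tensor products. The Fong reductions inside $G$ lead to the group $Y_0$, which is a central extension of $I_G(U)/N$, and they lose the information that the other $2^n-1$ modules are conjugate to $U$. The group $Y$ retains this information in the set $Y_1$. Forming a fibre product and dividing by a diagonal subgroup is a familiar device in Clifford theory. The point here is to do it for the whole group rather than for the inertia subgroup, and with $E$ in place of $M_{10}$, so that the elements $\theta_j$ become available.

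\section{Applications and Humphreys' conjecture}\label{five}

\begin{proof}[Proof of Corollary \ref{b}]
Passing to an isomorphic character triple \cite[Theorem 11.28]{isaacs}, we may assume that $Z$ is central, so that $\lambda$ is linear.

$(a)$ Let $\bar\lambda\colon Z\to k^\times$ be the reduction of $\lambda$ modulo $p$. The quotient of $kG$ on which $Z$ acts by $\bar\lambda$ is a twisted group algebra $k_\alpha(G/Z)$. Let $s\neq p$ and $R/Z\in\syl_s(G/Z)$. Then $R=R_s\times Z_{s'}$, where $R_s\in\syl_s(R)$ and $Z_{s'}$ is the Hall $s'$-subgroup of $Z$.

Since $R_s$ is a $p'$-group, the simple modules of the semisimple algebra $k_\alpha(R/Z)$ correspond to the irreducible characters of $R_s$ over $\lambda|_{Z\cap R_s}$. These in turn correspond to the elements of $\irr(R|\lambda)$. So $k_\alpha(R/Z)$ is simple. By Lemma \ref{sylow} and Theorem \ref{a}, $G/Z$ is solvable.

$(b)$ Suppose that there are $p^a$ characters, all of degree $d$, so that $|G:Z|=p^ad^2$. Let $s\neq p$, $R/Z\in\syl_s(G/Z)$ and $\psi\in\irr(R|\lambda)$. Inducing $\psi$ to $G$ shows that $d$ divides $|G:R|\psi(1)$. Hence $\psi(1)^2\geq d_s^2=|R:Z|$, and $\lambda$ is fully ramified in $R$. Now apply $(a)$.
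\end{proof}

One cannot ignore two primes in Corollary \ref{b}$(a)$. The faithful character of the centre of $SL_2(5)$ is fully ramified in a Sylow $2$-subgroup, and only the primes $3$ and $5$ remain.

\begin{proof}[Proof of Corollary \ref{c}]
Put $H=I_G(c)$. By the First Fong Reduction, in the form of \cite[Theorem 9.14]{navarro}, and since only $b$ covers $c$, the algebra $kHc$ is a single block algebra. It is Morita equivalent to $kGb$.

Let $Q$ be a defect group of $c$. We use the theorem of K\"ulshammer and Puig \cite{kp} on extensions of a stable nilpotent block. It provides a finite group $L$, with $Q\unlhd L$ and $L/Q\cong H/N$, and a class $\alpha\in H^2(L,k^\times)$ such that $kHc$ is Morita equivalent to $k_\alpha L$. Then $\ell(k_\alpha L)=1$, so $L$ and $H/N$ are solvable by Theorem \ref{a}. Having only one simple module, $k_\alpha L$ is a single block algebra of a central extension of $L$, and that extension is solvable.
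\end{proof}

For Theorem \ref{d}, we arrange that the inertia subgroups in the First Fong Reduction are all as small as possible.

\begin{proof}[Proof of Theorem \ref{d}]
Let $C$ be a cyclic group whose order is the product of the primes dividing $|X|$. Let $G=C\wr X$ be the regular wreath product, with base group $N=\prod_{x\in X}C$. The diagonal subgroup $Z\cong C$ of $N$ is central in $G$, and $X$ is a quotient of $G/Z$. Let $\lambda$ be a faithful linear character of $Z$, viewed as a generator of the cyclic group $\irr(C)$.

A character $\mu=(\mu_x)_{x\in X}$ of $N$ lies over $\lambda$ if and only if $\prod_x\mu_x=\lambda$. Suppose that such a character is fixed by an element $y\in X$ of prime order $r$. Then $x\mapsto\mu_x$ is constant on the orbits of $\langle y\rangle$ on $X$, all of which have length $r$. So $\lambda$ is an $r$-th power in $\irr(C)$. This is impossible, since $r$ divides $|C|$.

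Hence $I_G(\mu)=N$ for every $\mu\in\irr(N|\lambda)$. By the Clifford correspondence, every character in $\irr(G|\lambda)$ is induced from a linear character of $N$, and so has degree $|X|$. Any non-solvable $X$ now gives a counterexample to Conjecture \ref{humphreys}.
\end{proof}

For instance, $G=C_{30}\wr A_5$ has exactly $30^{59}/60$ irreducible characters over $\lambda$, and each has degree $60$.

\end{document}
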